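\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Sc}{\mathcal S}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathrm E}
\newcommand{\s}{\mathbf s}
\newcommand{\kk}{\mathbf k}
\newcommand{\HH}{\mathbb H}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Sh}{\mathbf{Sh}}
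\newcommand{\PrSh}{\mathbf{PrSh}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\tp}{top}

\begin{document}

\title[Fibrant models for arbitrary coefficients]{Godement resolutions and fibrant models for arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rodr\'iguez Gonz\'alez and Roig gave equivalent conditions, on a site and a descent category of coefficients together, for the Godement resolution to provide fibrant models of sheaves. We study what happens when these conditions are not assumed. We determine the sites on which sheaves have fibrant models for all coefficients, and prove that on them the Godement resolution always provides these models. For accessible coefficients, we construct functorial fibrant models on every site.
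\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsubsection{} The cosimplicial resolution of Godement \cite{Go} is made of products and filtered colimits, so it can be written down for sheaves with almost any coefficients. Whether it then resolves anything is a separate matter. Rodr\'iguez Gonz\'alez and Roig \cite{RR} studied this for a site $\X$ and a \emph{descent category} $(\D,\E)$: a category with a class $\E$ of equivalences and a simple functor $\s:\Delta\D\to\D$ which realizes the homotopy limit. Their hypotheses are:
\begin{itemize}
\item[(G0)] $\X$ is given with a set $X$ of enough points.
\item[(G1)] $\D$ has products and filtered colimits.
\item[(G2)] Products and filtered colimits preserve $\E$.
\end{itemize}
The category $\Sh(\X,\D)$ then has a class $\Sc$ of global, or objectwise, equivalences and a class $\W$ of local, or stalkwise, ones. Every sheaf maps to the simple of its Godement resolution,
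\[
\rho_\F:\F\longrightarrow \HH\F=\s G^\bullet\F .
\]

\subsubsection{} The main theorem of \cite{RR}, Theorem 4.3.2, says that four conditions are equivalent: $(\Sh(\X,\D),\Sc,\W)$ is a Cartan--Eilenberg category in the sense of \cite{GNPR} with fibrant models $\rho_\F$; each $\rho_\F$ is a local equivalence; $\s$ commutes weakly with stalks; each $\HH\F$ satisfies Thomason's descent. When they hold, $\D$ is called \emph{compatible} with $\X$. The derived functors of \cite{RR} are constructed under this assumption.

Compatibility is checked one category of coefficients at a time. It holds on all sites for bounded complexes. For unbounded complexes, Kan complexes and spectra it holds on sites of finite cohomological dimension (\cite[\S5]{RR}, after \cite{Th} and \cite{MV}; see also \cite{CG}), and it is transferred to operads and their algebras in \cite{RR2}. The closely related convergence of Postnikov towers is also known for replete topoi \cite{MR}. In general compatibility fails \cite[Example 5.2.1]{RR}. Fibrant models are nevertheless known to exist for particular coefficients, such as simplicial sets \cite{Ja1}, complexes \cite{Sp} and the model categories of \cite{Be}.

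\subsubsection{} One would like the Cartan--Eilenberg structure to exist under (G0)--(G2) alone, if necessary with other fibrant models. Our first result says exactly on which sites it does. Call $(\X,X)$ a \emph{c-site} if, for each $x\in X$ and each neighbourhood $U$ of $x$, the germ map of sheaves of sets factors naturally as
\[
\F(U)\longrightarrow \F_y\longrightarrow \F(V)\longrightarrow \F_x
\]
for some $y\in X$ and $V\in\X$ (Definition \ref{csite}).

\begin{thmA} Let $\X$ be a site with a set $X$ of enough points. The following are equivalent:
\begin{enumerate}
\item $(\Sh(\X,\D),\Sc,\W)$ is a right Cartan--Eilenberg category for every descent category $\D$ satisfying \textup{(G1)} and \textup{(G2)}.
\item Every descent category satisfying \textup{(G1)} and \textup{(G2)} is compatible with $\X$.
\item Every locally presentable category, with the isomorphisms as equivalences, is compatible with $\X$.
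\item $(\X,X)$ is a c-site.
\end{enumerate}
\end{thmA}

Condition (1) does not mention the Godement resolution, yet it forces that resolution to be the fibrant model. Condition (4) does not mention coefficients. For topological spaces it defines the c-spaces of domain theory \cite{Er}, and a $T_1$ space satisfies it only if it is discrete. In particular, no bound on the cohomological dimension ensures compatibility, or even the existence of fibrant models, for general coefficients (compare \cite[Remark 4.3.4]{RR}).

\subsubsection{} Our second result shows that, on the remaining sites, fibrant models can only be missing for reasons of size. Call a descent category \emph{accessible} if its underlying category and its simple functor are accessible. Nothing is asked about the size of $\E$. For such coefficients both compatibility and (G0) can be dropped. Local equivalences are then tested on a \emph{Boolean point} of the site (\S\ref{boolean}). A set of points is a special case, and every site has a conservative Boolean point.

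\begin{thmB} Let $\X$ be any site, with a set of points or, more generally, a Boolean point $p$. Let $\D$ be an accessible descent category satisfying \textup{(G1)} and \textup{(G2)}.
\begin{enumerate}
\item There are a functor $R:\PrSh(\X,\D)\to\Sh(\X,\D)$ with CE-fibrant values and a natural local equivalence $r_\F:\F\to R\F$. Hence $(\Sh(\X,\D),\Sc,\W)$ is a right Cartan--Eilenberg category with a resolvent functor.
\item For every sufficiently large regular cardinal $\kappa$, the CE-fibrant sheaves form the smallest class which contains the sheaves $p_*Y$ and is closed under global equivalences, products, $\s$ and $\kappa$-filtered colimits.
\end{enumerate}
\end{thmB}

For a set of points, the sheaves $p_*Y$ are the products of skyscrapers from which the Godement resolution is built. Thus sheaf cohomology, derived direct images and the comparison of sheaves with presheaves are available without compatibility (Corollary \ref{consequences}). By Theorem A, accessibility cannot be removed from Theorem B on any site with enough points other than a c-site. We do not give a new criterion for the compatibility of one fixed $\D$, which may hold on many more sites than c-sites.

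\subsubsection{} Several ideas in the proofs have earlier sources. Theorem B is a localization theorem, analogous to \cite[5.5.4.15--16]{Lu} for presentable $\infty$-categories. Here $\D$ need not have pushouts, a model structure or a generating set of equivalences, and $R$ and $r$ are strict. The necessary smallness comes from Proposition \ref{closed}, a version for descent categories of the reflection theorems of \cite{MP}, \cite{AR2} and \cite{RS}, whose use of pure subobjects we follow. A telescope replaces the missing pushouts. Boolean points are used as in \cite{Ja2}.

The sufficiency of (4) in Theorem A is an interpolation argument of the kind used for continuous categories in \cite{JJ}. For its necessity, we show that on any other site an arbitrary adjunction between complete and cocomplete categories can be encoded in a stalk functor. We then use an adjunction with no associated localization. By \cite{Fa} and \cite{CF}, its domain cannot be well-powered.

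\section{Homotopical preliminaries}

This section fixes the conventions and proves the smallness properties of descent categories needed for Theorem B. Sites are small and categories of coefficients are locally small. Localizations are formed in a larger universe. References to \cite{RR} follow the numbering of its arXiv version.

\subsection{Descent and Cartan--Eilenberg categories}

\subsubsection{} We use descent categories $(\A,\E,\s,\mu,\lambda)$ as defined in \cite[2.1.1]{RR} and \cite{Rod}, and write $c:\A\to\Delta\A$ for the constant functor. We keep the conventions of \cite[2.1.2]{RR}: $\mu$ and $\lambda:\id\to\s c$ are natural transformations, not just zigzags, and the simple functor of a category of coefficients preserves limits.

The class $\E$ of \emph{equivalences} is saturated and contains the components of $\lambda$. The functor $\s$ sends degreewise equivalences and cosimplicial homotopy equivalences to $\E$. In particular, if a coaugmented cosimplicial object $Z^{-1}\to Z^\bullet$ has an extra degeneracy, then
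\begin{equation}\label{coaug}
Z^{-1}\xrightarrow{\ \lambda\ }\s cZ^{-1}\longrightarrow \s Z^\bullet
\end{equation}
is an equivalence. Diagram categories $\A^I$ are descent categories objectwise \cite[1.5, 1.6]{Rod}.

Colimits of a given shape are \emph{exact} if they exist and preserve equivalences. Products are \emph{exact} if they exist, preserve equivalences and commute with $\s$.

Any complete category has the \emph{discrete} descent structure, in which $\E$ consists of the isomorphisms and $\s Z^\bullet$ is the equalizer of $Z^0\rightrightarrows Z^1$ \cite[\S2]{Rod}. If the category is also cocomplete, (G1) and (G2) hold.

\subsubsection{} Let $\C$ be a category with saturated classes of morphisms $\Sc\subset\W$. An object $M$ is \emph{CE-fibrant} if $\C[\Sc^{-1}](w,M)$ is bijective for all $w\in\W$. A \emph{fibrant model} of $F$ is a morphism $F\to M$ of $\C[\Sc^{-1}]$, invertible in $\C[\W^{-1}]$, with $M$ CE-fibrant. If all objects have one, $(\C,\Sc,\W)$ is a \emph{right Cartan--Eilenberg category}. A \emph{resolvent functor} is an endofunctor $R$ of $\C$ with CE-fibrant values, together with a natural transformation $\id\to R$ with components in $\W$. By Yoneda's lemma, a morphism of $\W$ between CE-fibrant objects belongs to $\Sc$.

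\subsection{Accessible descent categories}

\subsubsection{} By an \emph{accessible subcategory} of an accessible category we mean a full subcategory which is accessible and closed under $\kappa$-filtered colimits for some $\kappa$. A morphism $f:A\to B$ is \emph{$\kappa$-pure} if, whenever $fa=bf'$ with $f':A'\to B'$ a morphism between $\kappa$-presentable objects, $a$ factors through $f'$. We need the following facts.
\begin{itemize}
\item[(A1)] Diagram categories of accessible categories are accessible. The inverse image of an accessible subcategory under an accessible functor is an accessible subcategory \cite[2.39, 2.50]{AR}.
\item[(A2)] Given a set of accessible functors, there are arbitrarily large regular $\kappa$ such that their domains and codomains are $\kappa$-accessible and they preserve $\kappa$-filtered colimits and $\kappa$-presentable objects \cite[2.19]{AR}.
\item[(A3)] A full subcategory of a $\kappa$-accessible category which is closed under $\kappa$-filtered colimits and $\kappa$-pure subobjects is accessible \cite[2.36]{AR}.
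\item[(A4)] Accessible functors satisfy the solution set condition \cite[2.45]{AR}.
\end{itemize}
We also use that a full subcategory of a $\kappa$-filtered category is $\kappa$-filtered and cofinal as soon as every object maps to one of its objects.

\begin{definition} A class $\N$ of objects of a descent category is \emph{$\kappa$-closed} if it is closed under products, $\kappa$-filtered colimits and $\s$, and if the source of an equivalence lies in $\N$ exactly when its target does.
\end{definition}

\begin{proposition}\label{closed} Let $\A$ be an accessible descent category with exact products and exact $\kappa$-filtered colimits. Every $\kappa$-closed class $\N$ is an accessible subcategory of $\A$.
\end{proposition}

\begin{proof} Let $\A_+$ be the category of coaugmented cosimplicial objects, $\A_{++}$ the category of those equipped with an extra degeneracy, and $U:\A_{++}\to\A_+$ the forgetful functor. Both categories are diagram categories of $\A$. Choose $\nu\geq\kappa$ as in (A2) for $\s$, $U$ and the source and target functors $\A^{\to}\to\A$. By (A3), it suffices to prove that $A\in\N$ whenever $f:A\to B$ is $\nu$-pure and $B\in\N$.

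The adjunction between $\A(-,B)$ and the powers of $B$ defines a monad $M_0(C)=B^{\A(C,B)}$, for which $B$ is an algebra. Put
\[
M(C)=\colim_{K\to C}M_0(K),
\]
where $K$ runs over the $\nu$-presentable objects. Then $M\to M_0$ is terminal among the transformations to $M_0$ from endofunctors preserving $\nu$-filtered colimits. These endofunctors include the identity and are closed under composition. So $M$ is a monad, $M\to M_0$ is a morphism of monads, and $B$ is an $M$-algebra. All values of $M$ lie in $\N$. Let $Z(C)\in\A_+$ be the standard resolution $C\to M^{\bullet+1}C$. The functor $Z$ preserves $\nu$-filtered colimits, and the algebra structure gives $Z(B)$ an extra degeneracy.

We claim that every $k:K\to Z(A)$, with $K$ $\nu$-presentable in $\A_+$, factors through $UY$ for some $\nu$-presentable $Y\in\A_{++}$. By the choice of $\nu$, there is such a factorization $K\xrightarrow{u}UY\to Z(B)$ of $Z(f)k$. Write $f$ as a $\nu$-filtered colimit of morphisms $f_i:A_i\to B_i$ between $\nu$-presentable objects, with insertions $a_i:A_i\to A$. Since $K$ and $UY$ are $\nu$-presentable, for some $i$ there are $k_i:K\to Z(A_i)$ and $v:UY\to Z(B_i)$ with
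\[
Z(a_i)k_i=k,\qquad vu=Z(f_i)k_i .
\]
Purity gives $t:B_i\to A$ with $tf_i=a_i$. Hence $Z(t)vu=k$, which proves the claim.

It follows that $Z(A)$ is a $\nu$-filtered colimit of objects which admit extra degeneracies. For each of them \eqref{coaug} is an equivalence. These colimits are exact and commute with $\s$, so $A\to\s M^{\bullet+1}A$ is an equivalence. Its target lies in $\N$, and therefore so does $A$.
\end{proof}

\begin{corollary}\label{Eaccessible} Under the same hypotheses, $\E$ is an accessible subcategory of $\A^{\to}$.
\end{corollary}

\begin{proof} It is a $\kappa$-closed class in the descent category $\A^\to$. The condition on equivalences is the two-out-of-three property.
\end{proof}

\subsection{Mapping spaces}

\subsubsection{} Let $\gamma:\A\to\A_\infty$ be the $\infty$-categorical localization of $\A$ at $\E$. Its homotopy category is $\A[\E^{-1}]$, and we write $\Map$ for its mapping spaces. An adjunction in which both functors preserve equivalences induces an adjunction between these localizations.

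\begin{proposition}\label{infinity} Let $\A$ be a descent category with exact products.
\begin{enumerate}
\item $\A_\infty$ is complete, $\gamma$ preserves products, and $\gamma(\s Z^\bullet)\simeq\lim_\Delta\gamma Z^\bullet$.
\item If colimits of shape $I$ are exact in $\A$, then $\gamma$ preserves them.
\end{enumerate}
\end{proposition}

\begin{proof} By the dual of \cite[\S4 and Theorem 5.1]{Rod}, $(\Delta\A,\s^{-1}\E)$ is a category of fibrant objects whose fibrations are the degreewise product projections. Moreover, $c$ and $\s$ are inverse, up to zigzags of natural equivalences, between it and $(\A,\E)$. Its path objects are functorial, and its fibrations and equivalences are closed under products. For such a category of fibrant objects the localization is complete, the localization functor preserves products, and localization commutes with passage to diagram categories \cite[\S7.7 and Theorem 7.9.8]{Ci}. So the same holds for $\A$. In particular
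\[
(\A^I)_\infty\simeq\mathrm{Fun}(I,\A_\infty)
\]
for every small $I$. For $I=\Delta$, both $\s$ and $\lim_\Delta$ are right adjoint to $c$ on homotopy categories \cite[Theorem 5.1]{Rod}. This proves (1). In (2), the adjunction between $\colim_I$ and the constant functor passes to the localizations.
\end{proof}

\begin{lemma}\label{compact} Suppose that $\A$ is $\kappa$-accessible and that each equivalence is a $\kappa$-filtered colimit of equivalences between $\kappa$-presentable objects. If $K$ is $\kappa$-presentable, then the functor $A\mapsto\Map(\gamma K,\gamma A)$ on $\A$ preserves $\kappa$-filtered colimits.
\end{lemma}

\begin{proof} Let $\A_\kappa$ be the full subcategory of $\kappa$-presentable objects. Consider on it the space-valued functor $\Map_{(\A_\kappa)_\infty}(K,-)$, where $\A_\kappa$ is localized at its own equivalences. Its left Kan extension $\Phi$ to $\A=\mathrm{Ind}_\kappa(\A_\kappa)$ preserves $\kappa$-filtered colimits \cite[\S5.3.5]{Lu}, and comes with a map $\alpha:\Phi\to\Map(\gamma K,\gamma-)$.

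By hypothesis $\Phi$ inverts $\E$, so $\Phi$ and $\alpha$ descend to $\A_\infty$. By Yoneda's lemma, the point $\id_K$ of $\Phi(K)$ defines $\beta:\Map(\gamma K,-)\to\Phi$ with $\alpha\beta\simeq\id$. Thus our functor is a retract of $\Phi$.
\end{proof}

\section{Categories of sheaves}

Here $\D$ is a descent category satisfying (G1) and (G2). We recall the adjunction behind the Godement resolution and extend it to sites without points.

\subsection{Sheaves and stalks}

\subsubsection{} Write $\Pc=\PrSh(\X,\D)$ and $\Sh=\Sh(\X,\D)$. A presheaf $\F$ is a sheaf if and only if $\D(K,\F(-))$ is a sheaf of sets for each $K\in\D$. With the global equivalences and the objectwise simple functor, $\Pc$ and $\Sh$ are descent categories with exact products \cite[3.2.3]{RR}.

\begin{lemma}\label{Shaccessible} If $\D$ is accessible, then $\Sh$ is an accessible subcategory of $\Pc$. It is an accessible descent category, with exact $\kappa$-filtered colimits for all large $\kappa$.
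\end{lemma}

\begin{proof} It suffices to test the sheaf condition on the objects $K$ of a small dense subcategory of $\D$. Sheaves of sets form an accessible subcategory of presheaves of sets, so the first assertion follows from (A1). The second holds because $\s$ and sufficiently filtered colimits are computed objectwise.
\end{proof}

\subsubsection{} Let $\varepsilon U$ be the sheaf of sets associated with $U\in\X$. A \emph{neighbourhood} of a point $x$ is a pair $(U,u)$ with $u\in x^*(\varepsilon U)$. The opposite $N_x$ of the category of neighbourhoods is filtered, and $\F_x=\colim_{N_x}\F(U)$. A set $X$ of points gives an adjunction $p^*:\Pc\rightleftarrows\D^X:p_*$, with
\[
p^*\F=(\F_x)_{x\in X},\qquad (p_*Y)(U)=\prod_{x\in X}\ \prod_{u\in x^*(\varepsilon U)}Y_x .
\]
Each $p_*Y$ is a sheaf. We write $T=p_*p^*$, with unit $\eta$. The Godement resolution is $G^\bullet\F=T^{\bullet+1}\F$. The stalk of $\F\to G^\bullet\F$ at each $x\in X$ has an extra degeneracy \cite[3.3.2]{RR}.

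\subsection{Boolean points}\label{boolean}

\subsubsection{} A \emph{Boolean point} of $\X$ is a geometric morphism $p:\Sh(B,\Set)\to\Sh(\X,\Set)$, where $B$ is a complete Boolean algebra with its canonical topology. By Barr's theorem, every site has one whose inverse image functor is conservative \cite[IX.9]{McLM}. Put $\B=\Sh(B,\D)$, with the objectwise equivalences.

\begin{proposition}\label{stalks} Let $\D$ be accessible. Then $\B$ is an accessible descent category with exact products and exact filtered colimits. There is an adjunction $p^*:\Pc\rightleftarrows\B:p_*$ such that:
\begin{enumerate}
\item $p_*$ takes values in sheaves, and both functors preserve objectwise equivalences.
\item There is a natural transformation $\theta:p^*\s\to\s p^*$ with $\theta_{c\F}\circ p^*(\lambda_\F)=\lambda_{p^*\F}$.
\end{enumerate}
\end{proposition}

\begin{proof} A presheaf $Y$ on $B$ is a sheaf if and only if $Y(b)=\prod_{d\in\pi}Y(d)$ for every partition $\pi$ of every $b\in B$. For any presheaf put
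\[
Y^+(b)=\colim_\pi\prod_{d\in\pi}Y(d),
\]
a colimit directed by refinement. Each morphism from $Y$ to a sheaf extends uniquely along $Y\to Y^+$. Iterate this construction, taking colimits at limit ordinals, up to a regular $\kappa>|B|$ for which $\D$ is $\kappa$-accessible. The maps $Y_\alpha(b)\to\prod_{d\in\pi} Y_\alpha(d)\to Y_{\alpha+1}(b)$ interleave two chains, and $\kappa$-small products commute with $\kappa$-filtered colimits in $\D$. Hence $Y_\kappa$ is a sheaf. So there is a sheafification functor on $B$, and by (G2) it preserves objectwise equivalences. Together with Lemma \ref{Shaccessible}, this proves the assertions about $\B$.

Define $(p_*Y)(U)$ as the limit of the $Y(b)$ over the sections $u\in(p^*\varepsilon U)(b)$. Subsheaves of a sheaf of sets on $B$ are complemented, so by Zorn's lemma $p^*\varepsilon U$ is a coproduct of representables $b_j$. The limit therefore exists and equals $\prod_jY(b_j)$. Thus $p_*$ preserves equivalences. Also $\D(K,p_*Y(-))$ is the direct image of the sheaf $\D(K,Y(-))$, so $p_*Y$ is a sheaf.

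Let $p^*\F$ be the sheafification of the presheaf
\[
b\longmapsto\colim_{(\pi,U_d,u_d)}\ \prod_{d\in\pi}\F(U_d).
\]
Here $\pi$ is a partition of $b$ and $u_d\in(p^*\varepsilon U_d)(d)$ for $d\in\pi$. A morphism to $(\pi',U'_{d'},u'_{d'})$ requires that $\pi'$ refine $\pi$, and consists of arrows $U'_{d'}\to U_d$, for $d'\leq d$, carrying $u'_{d'}$ to $u_d|_{d'}$. This index category is filtered, because $p^*\varepsilon$ is a flat functor \cite[VII.8--9]{McLM} and every cover in $B$ is refined by a partition. So $p^*$ preserves equivalences. For a sheaf $Y$, morphisms $p^*\F\to Y$ and morphisms $\F\to p_*Y$ both amount to families of maps $\F(U)\to Y(b)$, indexed by $u\in(p^*\varepsilon U)(b)$ and natural in $U$ and $b$. This gives the adjunction and (1).

Since $\s$ preserves limits, $\s p_*=p_*\s$, and by naturality $\lambda_{p_*Y}=p_*\lambda_Y$. Let $\theta$ be adjoint to $\s(\eta)$. Then (2) is adjoint to the equality $\s c(\eta_\F)\lambda_\F=p_*(\lambda_{p^*\F})\eta_\F$.
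\end{proof}

\subsubsection{} A morphism $f$ of presheaves is a \emph{local equivalence} if $p^*f$ is an equivalence. Local equivalences contain the global ones and are closed under filtered colimits in $\Pc$. A set $X$ of points is a Boolean point with $B=2^X$. In this case $\B=\D^X$, and we recover the adjunction and the class $\W$ of \cite{RR}. For Kan complexes and a conservative $p$, this is the description of the usual local weak equivalences given in \cite{Ja2}.

\section{Cartan--Eilenberg categories of sheaves}

We prove Theorem B. Throughout this section $\D$ is accessible and satisfies (G1) and (G2), and $p$ is a Boolean point of $\X$.

\subsection{Local sheaves}

\subsubsection{} Let $\Sh_\infty$ be the localization of $\Sh$ at the global equivalences. Call a sheaf $M$ \emph{local} if $\Map(\gamma w,\gamma M)$ is an equivalence for each local equivalence $w$ of sheaves. Taking connected components shows that local sheaves are CE-fibrant.

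\begin{proposition}\label{local} For all sufficiently large regular $\kappa$, the local sheaves form a $\kappa$-closed class containing every $p_*Y$.
\end{proposition}

\begin{proof} Being local is invariant under global equivalences. By Proposition \ref{infinity}(1), it is preserved by products and by $\s$. The adjunction $(p^*,p_*)$ passes to $\Sh_\infty$ and $\B_\infty$, so each $p_*Y$ is local.

By Corollary \ref{Eaccessible}, the equivalences of $\Sh$ and of $\B$ are accessible subcategories of the arrow categories. By (A1), so is $\W\subset\Sh^\to$. Apply (A2) to the inclusion $\Sh\to\Pc$ and to the source and target functors on $\Sc$ and $\W$. We get $\kappa_0$ such that $\Sh$ is $\kappa_0$-accessible and closed in $\Pc$ under $\kappa_0$-filtered colimits. Moreover, each member of $\Sc$ or $\W$ is a $\kappa_0$-filtered colimit of members of the same class between $\kappa_0$-presentable sheaves.

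By Proposition \ref{infinity}(2), $\gamma$ preserves these colimits. Hence locality can be tested on the local equivalences between $\kappa_0$-presentable sheaves. By Lemma \ref{compact}, it is then preserved by $\kappa$-filtered colimits for all $\kappa\geq\kappa_0$.
\end{proof}

\subsubsection{}\label{weakreflection} Fix a regular $\kappa\geq\kappa_0$, and let $\N$ be the smallest $\kappa$-closed class of sheaves containing all the $p_*Y$. Its members are local, hence CE-fibrant. By Proposition \ref{closed}, $\N$ is accessible. So $\N^I$ is an accessible subcategory of $\Pc^I$ for every small category $I$, and it is closed under products. Taking the product of a solution set (A4), we find for each $\F\in\Pc^I$ a \emph{weak reflection}: a morphism $a:\F\to A$, with $A\in\N^I$, through which every morphism from $\F$ to an object of $\N^I$ factors.

\subsection{A telescope}

\subsubsection{} A weak reflection need not be a local equivalence. We correct its stalks by mapping $A$ to the homotopy pullback of $A\to TA\leftarrow T\F$ and iterating. All functors are applied objectwise on $I$.

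\begin{lemma}\label{telescope} For every $\F\in\Pc^I$ there are morphisms $\F\to A\to\F'$ in $\Pc^I$ such that $A\in\N^I$ and the composite is a local equivalence.
\end{lemma}

\begin{proof} Take a weak reflection $a:\F\to A$, and write $i:Y_0\to Y$ for $p^*(a)$. Put $\kk=\s c$. This functor preserves equivalences.

\emph{Construction.} Let $P^\bullet=cY_0\times_{cY}Y^{\Delta[1]}$ be the cosimplicial mapping path object of $i$, so that $P^n=Y_0\times Y^{n+1}$. It factors $c(i)$ as
\[
cY_0\xrightarrow{\ j\ }P^\bullet\xrightarrow{\ q\ }cY ,
\]
where $j$ is a cosimplicial homotopy equivalence and $q$ is degreewise the projection onto a factor. The pullback
\[
Q^\bullet=cA\times_{c\,p_*Y}p_*P^\bullet
\]
of $p_*q$ along $c(\eta_A)$ therefore exists, with $Q^n=A\times p_*(Y_0\times Y^n)$. Hence $\s Q^\bullet\in\N^I$. The morphisms $c(a)$ and $p_*(j)\,c(\eta_\F)$ define $b:c\F\to Q^\bullet$. Since $a$ is a weak reflection, there is $h:A\to\s Q^\bullet$ with $ha=\s(b)\lambda_\F$. Put $e=\s(\pr_1)h:A\to\kk A$ and
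\[
\F'=\colim\big(A\xrightarrow{\ e\ }\kk A\xrightarrow{\ \kk e\ }\kk^2A\longrightarrow\cdots\big),
\]
the colimit being taken in presheaves.

\emph{The stalk of $e$.} Let $\pi:p^*Q^\bullet\to P^\bullet$ be adjoint to $\pr_2$. Then $q\pi=p^*(\pr_1)$ and $\pi\,p^*(b)=j$. Define
\[
g=\s(\pi)\,\theta_{Q^\bullet}\,p^*(h):Y\to\s P^\bullet,\qquad e'=\s(q)\,g:Y\to\kk Y .
\]
Naturality of $\theta$ and Proposition \ref{stalks}(2) give
\begin{equation}\label{identities}
e'=\theta_{cA}\,p^*(e),\qquad gi=\s(j)\lambda_{Y_0},\qquad e'i=\kk(i)\lambda_{Y_0}.
\end{equation}
In particular $gi$ is an equivalence.

\emph{The stalk of $\F'$.} By Proposition \ref{stalks} and two-out-of-three, $\theta_{cG}$ is an equivalence for every presheaf $G$. Define natural equivalences $\theta^n:p^*\kk^n\to\kk^np^*$ by $\theta^0=\id$ and $\theta^{n+1}_G=\kk^n(\theta_{cG})\,\theta^n_{\kk G}$. The first identity of \eqref{identities} gives $\theta^{n+1}_A\,p^*\kk^n(e)=\kk^n(e')\,\theta^n_A$. So we have an equivalence, under $Y$, from $p^*\F'$ to the colimit $Y'$ of the maps $\kk^n(e')$. Now $Y'$ is also the colimit of
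\[
Y\xrightarrow{\ g\ }\s P^\bullet\xrightarrow{\ \s q\ }\kk Y\xrightarrow{\ \kk g\ }\kk\s P^\bullet\longrightarrow\cdots,
\]
and hence of its terms $\kk^n\s P^\bullet$. By the third identity of \eqref{identities}, the composite $Y_0\to Y\to\kk^n\s P^\bullet$ equals
\[
\kk^n(gi)\circ\kk^{n-1}(\lambda_{Y_0})\circ\cdots\circ\lambda_{Y_0},
\]
which is an equivalence. Filtered colimits are exact in $\B$, so $Y_0\to Y'$ is an equivalence. By two-out-of-three, so is $p^*\F\to p^*\F'$.
\end{proof}

\subsection{The resolvent functor}

\begin{proof}[Proof of Theorem B] Let $\F\in\Pc^I$. Starting from $\F_0=\F$, choose $\F_\alpha\to A_\alpha\to\F_{\alpha+1}$ by Lemma \ref{telescope}, and take colimits at limit ordinals. By induction, $\F\to\F_\alpha$ is a local equivalence for all $\alpha\leq\kappa$. Moreover, $\F_\kappa=\colim_{\alpha<\kappa}A_\alpha$ is a $\kappa$-filtered colimit of objects of $\N^I$, so it lies in $\N^I$.

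Choose $\nu\geq\kappa$ such that $\Pc$ is $\nu$-accessible. Apply the above to the inclusion into $\Pc$ of a skeleton $I$ of its $\nu$-presentable objects. We get a functor $R_0:I\to\N$ and a natural local equivalence $K\to R_0K$. For any presheaf $\F$ define
\[
r_\F:\F=\colim_{K\to\F}K\longrightarrow\colim_{K\to\F}R_0K=R\F .
\]
The colimits are $\nu$-filtered, so $r_\F$ is a local equivalence and $R\F\in\N$. This proves (1).

If $\F$ is a CE-fibrant sheaf, then $r_\F$ is a local equivalence between CE-fibrant sheaves. It is therefore a global one, and $\F\in\N$. Together with \S\ref{weakreflection}, this proves (2).
\end{proof}

\subsubsection{} The first two statements below were obtained in \cite[\S\S4.3--4.4]{RR} for compatible pairs. The third relates $R$ to the Godement resolution.

\begin{corollary}\label{consequences} Under the hypotheses of Theorem B:
\begin{enumerate}
\item The inclusions induce equivalences $\Sh_{\mathrm{fib}}[\Sc^{-1}]\simeq\Sh[\W^{-1}]\simeq\Pc[\W^{-1}]$, where $\Sh_{\mathrm{fib}}$ consists of the CE-fibrant sheaves.
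\item Sections and direct images have right derived functors, given by $\mathbb R\Gamma(U,\F)=(R\F)(U)$ and $\mathbb Rf_*\F=f_*R\F$.
\item If $p$ is a set of enough points, then $\rho_\F$ is a fibrant model of a sheaf $\F$ if and only if $R\F$ satisfies Thomason's descent, that is, $\rho_{R\F}\in\Sc$.
\end{enumerate}
\end{corollary}

\begin{proof} The functor $R$ turns local equivalences into local equivalences between CE-fibrant sheaves, hence into global ones. With $r$, it provides the inverses in (1). Sections and direct images preserve global equivalences, so (2) follows from the derivability criterion \cite[2.2.6]{RR}. Finally, $\HH$ sends $\W$ into $\Sc$ and has CE-fibrant values \cite[4.2.6, 4.2.7]{RR}. From $\rho_{R\F}\,r_\F=\HH(r_\F)\rho_\F$ we see that $\rho_\F\in\W$ if and only if $\rho_{R\F}\in\W$, which is equivalent to $\rho_{R\F}\in\Sc$.
\end{proof}

\section{Varying $\D$}

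We now fix a site $\X$ with a set $X$ of enough points, let the coefficients vary, and prove Theorem A. No accessibility is assumed.

\subsection{C-sites}

\subsubsection{} Let $\X'$ have the objects of $\X$, with the morphisms of sheaves $\varepsilon V\to\varepsilon W$ as morphisms, and put $\D_0=\Set^{\X'}$. We regard the sections functor $\Gamma_W=\X'(W,-)$ and the stalk functor $y^*=\colim_{N_y}\Gamma_W$ as objects of $\D_0$. A morphism $\Gamma_W\to y^*$ is the same as a neighbourhood $(W,w)$ of $y$. A morphism $y^*\to\Gamma_V$ is a compatible family of morphisms from $\varepsilon V$ to all the neighbourhoods of $y$. By Yoneda's lemma, we would get the same morphisms by regarding these functors as defined on all sheaves of sets.

\begin{definition}\label{csite} The pair $(\X,X)$ is a \emph{c-site} if every morphism $u:\Gamma_U\to x^*$, with $U\in\X$ and $x\in X$, factors as
\[
\Gamma_U\longrightarrow y^*\longrightarrow\Gamma_V\longrightarrow x^*
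\]
with $y\in X$ and $V\in\X$.
\end{definition}

\begin{proposition}\label{sufficient} On a c-site, $\rho_\F$ is a local equivalence for every sheaf $\F$ with values in any descent category $\D$ satisfying \textup{(G1)} and \textup{(G2)}.
\end{proposition}

\begin{proof} Let $\Q\subset\D_0$ be the small full subcategory formed by the $\Gamma_W$ and the $y^*$, for $y\in X$. Since each $\D(K,\F(-))$ is a sheaf, a morphism $\varepsilon V\to\varepsilon W$ induces a morphism $\F(W)\to\F(V)$. So $\F$ is a functor on the representables of $\D_0$. Extending it by filtered colimits to their ind-completion, we obtain $\widehat\F:\Q\to\D$, natural in $\F$, with $\widehat\F(\Gamma_W)=\F(W)$ and $\widehat\F(y^*)=\F_y$. As in \eqref{coaug}, the coaugmentation gives a natural morphism
\[
\sigma_z:\widehat\F(z)\longrightarrow\s\big(\widehat{G^\bullet\F}(z)\big),\qquad z\in\Q .
\]
For $z=\Gamma_W$ it is $\rho_\F(W)$. For $z=y^*$ it is an equivalence, because of the extra degeneracy.

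Fix $x\in X$, and let $J$ be the category of elements of the presheaf $\colim_{(V,v)\in N_x}\Q(-,\Gamma_V)$ on $\Q$. This presheaf is a filtered colimit of representables, so $J$ is filtered and $N_x\to J$ is cofinal. Let $J'\subset J$ be the full subcategory of elements over the objects $y^*$. Every object of $J$ maps to some $(\Gamma_U,u)$. A factorization of $u$ as in Definition \ref{csite} gives a morphism from $(\Gamma_U,u)$ to an object of $J'$. Hence $J'$ is filtered and cofinal too. Therefore
\[
(\rho_\F)_x=\colim_{N_x}\sigma=\colim_J\sigma=\colim_{J'}\sigma
\]
is a filtered colimit of equivalences.
\end{proof}

\subsection{Coefficients attached to an adjunction}\label{coefficients}

\subsubsection{} Suppose that $(\X,X)$ is not a c-site, and fix $u:\Gamma_U\to x^*$ with no factorization as in Definition \ref{csite}. Define the \emph{level} of a morphism $\varphi:Z\to x^*$ of $\D_0$ by
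\[
\ell(\varphi)=\begin{cases}
2&\text{if $u$ factors as $\Gamma_U\to y^*\to Z\xrightarrow{\varphi}x^*$ for some $y\in X$,}\\
1&\text{if $u$ factors through $\varphi$, but not in this way,}\\
0&\text{if $u$ does not factor through $\varphi$.}
\end{cases}
\]
Then $\ell(\varphi f)\leq\ell(\varphi)$ for every $f$ with target $Z$. By the choice of $u$, neighbourhoods $\Gamma_W\to x^*$ have level $0$ or $1$. Those of level $1$ form a full subcategory $N\subset N_x$, which contains $(U,u)$ and every object to which it maps. So $N$ is filtered and cofinal. Morphisms $y^*\to x^*$, with $y\in X$, have level $0$ or $2$, and $\id_{x^*}$ has level $2$.

\subsubsection{} Let $L:\C_1\to\C_2$ be a left adjoint between complete and cocomplete categories, and let $\C_0$ be the terminal category. For $i\leq j$ let $L_{ij}:\C_i\to\C_j$ be the evident left adjoint: an identity, $L$, or the choice of an initial object. Write $L^{ij}$ for its right adjoint. Let $\C$ be the category whose objects are those of $\C_0,\C_1,\C_2$, with $\C(V,V')=\C_j(L_{ij}V,V')$ for $V\in\C_i$, $V'\in\C_j$ and $i\leq j$, and with no morphisms if $i>j$.

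We define a category $\D_L$. An object is a pair $(Z,V)$, with \emph{base} $Z\in\D_0$, where $V$ is a family of objects $V_\varphi\in\C_{\ell(\varphi)}$ indexed by the morphisms $\varphi:Z\to x^*$. A morphism $(Z,V)\to(Z',V')$ consists of $f:Z\to Z'$ and morphisms $V_{\varphi'f}\to V'_{\varphi'}$ in $\C$, for all $\varphi':Z'\to x^*$.

The projection $\D_L\to\D_0$ is a bifibration with fibres $\prod_\varphi\C_{\ell(\varphi)}$. Its transport functors are
\begin{equation}\label{transport}
(f_!V)_{\varphi'}=L_{\ell(\varphi'f),\ell(\varphi')}V_{\varphi'f},\qquad
(f^*V')_\varphi=\prod_{\varphi'f=\varphi}L^{\ell(\varphi),\ell(\varphi')}V'_{\varphi'} .
\end{equation}
Hence $\D_L$ is complete and cocomplete. A limit or colimit is computed by forming it in $\D_0$, transporting the diagram to the fibre over the result, and forming it there. We give $\D_L$ the discrete descent structure. Then $\Sc$ consists of the isomorphisms and $\W$ of the stalkwise isomorphisms.

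\subsubsection{} The presheaf $\tau:W\mapsto\Gamma_W$ is a sheaf with values in $\D_0$, since its value at $V\in\X'$ is the sheaf $\varepsilon V$. A $\D_L$-valued presheaf with base $\tau$ is a functor $N_x\to\C$ which respects levels, that is, a functor $V:N\to\C_1$. We denote it by $\F_V$. Morphisms over the identity of $\tau$ correspond to natural transformations. For $A\in\C_1$, we write $\F_A$ for the presheaf given by the constant functor.

\begin{lemma}\label{encoding} With these notations:
\begin{enumerate}
\item $\F_A$ is a sheaf for each $A\in\C_1$.
\item The stalk of $\F_A$ at $y\in X$ has base $y^*$, and all its components of level $2$ are $LA$, naturally in $A$.
\item If $w:\F_A\to M$ is a local equivalence of sheaves, then, up to isomorphism, $M=\F_V$ and $w$ lies over the identity of $\tau$. The induced morphism $A\to\colim_NV$ is inverted by $L$.
\end{enumerate}
\end{lemma}

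\begin{proof} (1) Let $\Sigma$ be a covering sieve of $W$. The limit of the $\F_A(W')$ over $\Sigma$ has base $\Gamma_W$. Let $w\in x^*(\varepsilon W)$ have level $1$. All its preimages in the sets $x^*(\varepsilon W')$ also have level $1$. So, by \eqref{transport}, the component of the limit at $w$ is the power of $A$ indexed by the fibre over $w$ of
\[
\colim_{\Sigma}x^*(\varepsilon W')\longrightarrow x^*(\varepsilon W).
\]
This map is bijective, because $\Sigma$ covers and $x^*$ preserves colimits. So the component is $A$. In level $0$ there is nothing to check.

(2) For any $V$, the stalk of $\F_V$ at $y$ has base $y^*$. Let $\varphi:y^*\to x^*$ have level $2$. The neighbourhoods $w:\Gamma_W\to y^*$ with $\ell(\varphi w)=1$ form a nonempty full subcategory of $N_y$, which contains every object to which one of them maps. It is therefore filtered and cofinal. By \eqref{transport}, the component at $\varphi$ is the colimit of the $LV_{\varphi w}$ over this subcategory. For constant $V$ this is $LA$.

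(3) The projection to $\D_0$ preserves limits and colimits, so the base of $w$ is a stalkwise isomorphism of $\D_0$-valued sheaves. Since $\D_0$ is a category of diagrams of sets and $X$ is a set of enough points, it is an isomorphism. So we may take $M=\F_V$. By the computation in (2), the component of $w_x$ at $\id_{x^*}$ is $LA\to L\colim_NV$.
\end{proof}

\subsection{Characterization}

\subsubsection{} We apply this construction to two adjunctions. We write $0$ for initial objects. The \emph{kernel} of $L$ is the full subcategory of the objects $A$ with $LA=0$. An object of a category is \emph{weakly terminal} if every object maps to it.

\begin{lemma}\label{gap} There is a left adjoint between locally small, complete and cocomplete categories whose kernel has no weakly terminal object.
\end{lemma}

\begin{proof} Let $\Lambda$ be the ordered class formed by the ordinals followed by a reversed copy of them:
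\[
0<1<\cdots<\alpha<\cdots\ \cdots<\alpha^*<\cdots<1^*<0^* .
\]
For an ordinal $\beta$, let $\Lambda_\beta$ be the interval $\{\alpha,\alpha^*:\alpha\geq\beta\}$. Fix a field $k$. Let $\M$ be the category of functors from $\Lambda$ to $k$-vector spaces which are constant on some $\Lambda_\beta$. Its objects and morphisms are determined by sets of data, and it is locally small. It has small limits and colimits, computed pointwise, because a single $\beta$ serves for any set of objects.

Let $\C_2\subset\M$ consist of the functors which send all $a<b$ to zero. It is reflective, with reflection
\[
\tp(M)_b=M_b\Big/\sum_{a<b}\mathrm{im}(M_a\to M_b).
\]
Note that $\tp(M)$ does belong to $\M$: if $M$ is constant on $\Lambda_\beta$, then $\tp(M)$ vanishes on $\Lambda_{\beta+1}$. Let $\underline k$ be the constant functor. Put $\C_1=\M/\underline k$ and $L(M\to\underline k)=\tp(M)$. The right adjoint sends $B$ to $B\oplus\underline k\to\underline k$.

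Let $M\to\underline k$ be in the kernel, with $M$ constant on $\Lambda_\beta$. Its image is a subfunctor $k_S\subset\underline k$, supported on an upward closed subclass $S\subset\Lambda$. Since $\tp(k_S)$ is a quotient of $\tp(M)=0$, the class $S$ has no least element. So it contains no ordinal. In particular $\beta\notin S$, and by constancy $\beta^*\notin S$.

Take a limit ordinal $\delta>\beta$ and put $S'=\{\alpha^*:\alpha<\delta\}$. This is an upward closed set without a least element, so $k_{S'}\to\underline k$ is an object of the kernel. As $\beta^*\in S'$, it does not factor through $M$.
\end{proof}

\begin{proposition}\label{notCE} If $(\X,X)$ is not a c-site, there is a complete and cocomplete category $\D$, with the discrete descent structure, such that some sheaf in $\Sh(\X,\D)$ has no fibrant model.
\end{proposition}

\begin{proof} Take $\D=\D_L$, with $L$ as in Lemma \ref{gap}. Since $\Sc$ consists of isomorphisms, a fibrant model of $\F_0$ would be a local equivalence $\F_0\to M$ with $M$ CE-fibrant. By Lemma \ref{encoding}(3), we may assume that $M=\F_V$, and $\colim_NV$ lies in the kernel of $L$.

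Let $A$ be any object of the kernel. By Lemma \ref{encoding}, $\F_0\to\F_A$ is a local equivalence of sheaves. So $\F_0\to M$ extends to a morphism $\F_A\to M$, necessarily over the identity of $\tau$. Its component at $(U,u)$ yields a morphism $A\to\colim_NV$. Thus $\colim_NV$ is weakly terminal in the kernel, a contradiction.
\end{proof}

\begin{proposition}\label{notcompatible} If $(\X,X)$ is not a c-site, there is a locally presentable category which, with the discrete descent structure, is not compatible with $\X$.
\end{proposition}

\begin{proof} Let $\C_1$ be the category of abelian groups over $\ZZ$ and $\C_2$ that of $\ZZ/2$-vector spaces. Put $L(M\to\ZZ)=M/2M$. Its right adjoint sends $B$ to $B\times\ZZ\to\ZZ$. The subgroups $0\subset2\ZZ\subset\ZZ$ give morphisms of $\D_L$-valued sheaves
\[
\F_0\xrightarrow{\ i\ }\F_\ZZ\xleftarrow{\ i'\ }\F_{2\ZZ}.
\]
We show first that $\rho_{\F_0}$ is not a local equivalence.

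The map $L(0)\to L(\ZZ)$ is a split monomorphism, and $L(2\ZZ)\to L(\ZZ)$ is zero. By Lemma \ref{encoding}(2), $p^*(i)$ is a split monomorphism and $p^*(i')$ factors through it, over the identity of $p^*\tau$. By adjunction we get $t:\F_{2\ZZ}\to T\F_0$, with base $\eta_\tau$, such that $T(i)t=\eta_{\F_\ZZ}i'$. Now $\eta_{\F_\ZZ}$ equalizes the two cofaces $T\F_\ZZ\rightrightarrows T^2\F_\ZZ$, and $T^2(i)$ is a monomorphism. Hence $t$ equalizes $T\F_0\rightrightarrows T^2\F_0$ and defines $g:\F_{2\ZZ}\to\HH\F_0$. The bases of $g$ and $\rho_{\F_0}$ agree, since both lift $\eta_\tau$ along a monomorphism.

Suppose that $\rho_{\F_0}$ is a local equivalence. By Lemma \ref{encoding}(3), we may write $\HH\F_0=\F_V$, where $\colim_NV$ is an object $M\to\ZZ$ with $M=2M$. Such a homomorphism is zero. But $g$ shows that the inclusion $2\ZZ\to\ZZ$ factors through it. This is a contradiction.

It remains to make the coefficients locally presentable. Let $\mathcal K\subset\D_L$ be a small full subcategory containing the values and the stalks of $\F_0$, $T\F_0$, $T^2\F_0$ and $\HH\F_0$. Let $\D$ be the category of presheaves of sets on $\mathcal K$ which send the colimit cocones defining these stalks to limit cones. As the category of models of a small limit sketch, it is locally presentable \cite[1.52]{AR}. The Yoneda embedding $h:\mathcal K\to\D$ is fully faithful, and it preserves limits and those colimits. So $h\F_0$ is a sheaf, $\HH(h\F_0)=h\HH\F_0$, and the stalks of $\rho_{h\F_0}$ are the images under $h$ of those of $\rho_{\F_0}$. They are not all invertible.
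\end{proof}

\begin{proof}[Proof of Theorem A] Proposition \ref{sufficient} and \cite[Theorem 4.3.2]{RR} show that (4) implies (2). By the definition of compatibility, (2) implies (1), and (3) is a special case of (2). By Propositions \ref{notCE} and \ref{notcompatible}, each of (1) and (3) implies (4).
\end{proof}

\section{Examples}

We finish by spelling out the hypotheses of both theorems in familiar cases.

\subsection{Sites}

\subsubsection{} A small category with the trivial topology is a c-site as soon as $X$ contains the evaluation points: take $y^*=\Gamma_U$ and $V=U$.

\subsubsection{} Consider a topological space with all its points. It is a c-site if and only if, whenever $x$ lies in an open set $U$, there are $y\in U$ and an open set $V\ni x$ contained in every neighbourhood of $y$. This is the definition of a c-space \cite{Er}. Alexandrov spaces are examples. So are continuous posets with the Scott topology: take $y\in U$ with $y\ll x$, and $V=\{z:y\ll z\}$. On all these spaces the Godement resolution is a fibrant model for arbitrary coefficients.

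In a $T_1$ space the condition forces $V=\{x\}$. Thus all four statements of Theorem A fail for every non-discrete $T_1$ space. This includes a convergent sequence and the Cantor set, which have cohomological dimension zero.

\subsubsection{} Consider the site of finite continuous $G$-sets, for a profinite group $G$, with its canonical point. A nonempty object can map to all the finite quotients of $G$ only if $G$ is finite. In that case the stalk functor is $\Gamma_G$. So this is a c-site exactly when $G$ is finite.

\subsection{Coefficients}

\subsubsection{} Complexes of modules, Kan complexes and fibrant spectra satisfy (G1) and (G2) \cite[\S5]{RR}. So do bounded complexes, filtered or not, in a Grothendieck abelian category with exact products. These categories are locally presentable, or are small injectivity classes in locally presentable categories, and so they are accessible. Their simple functors are built from small limits and commute with sufficiently filtered colimits. Hence Theorem B and Corollary \ref{consequences} apply to all of them on every site.

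\subsubsection{} Theorem B also applies to the category of Proposition \ref{notcompatible}. So all three possible behaviours occur on each site with enough points that is not a c-site. For bounded complexes, the Godement resolution is a fibrant model. For the coefficients of Proposition \ref{notcompatible}, fibrant models exist, but the Godement resolution does not always give them. For those of Proposition \ref{notCE}, some sheaves have no fibrant model.

\begin{thebibliography}{GNPR}

\bibitem[AR]{AR} J. Ad\'amek, J. Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge Univ. Press, 1994.

\bibitem[AR2]{AR2} J. Ad\'amek, J. Rosick\'y, \emph{Reflections in locally presentable categories}, Arch. Math. (Brno) 25 (1989).

\bibitem[Be]{Be} T. Beke, \emph{Sheafifiable homotopy model categories}, Math. Proc. Cambridge Philos. Soc. 129 (2000).

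\bibitem[CF]{CF} C. Casacuberta, A. Frei, \emph{Localizations as idempotent approximations to completions}, J. Pure Appl. Algebra 142 (1999).

\bibitem[CG]{CG} U. Choudhury, M. Gallauer, \emph{Homotopy theory of dg sheaves}, arXiv:1511.02828.

\bibitem[Ci]{Ci} D.-C. Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge Univ. Press, 2019.

\bibitem[Er]{Er} M. Ern\'e, \emph{The ABC of order and topology}, in: Category theory at work, Heldermann, 1991.

\bibitem[Fa]{Fa} S. Fakir, \emph{Monade idempotente associ\'ee \`a une monade}, C. R. Acad. Sci. Paris 270 (1970).

\bibitem[Go]{Go} R. Godement, \emph{Topologie alg\'ebrique et th\'eorie des faisceaux}, Hermann, 1958.

\bibitem[GNPR]{GNPR} F. Guill\'en, V. Navarro, P. Pascual, A. Roig, \emph{A Cartan--Eilenberg approach to homotopical algebra}, J. Pure Appl. Algebra 214 (2010).

\bibitem[Ja1]{Ja1} J. F. Jardine, \emph{Simplicial presheaves}, J. Pure Appl. Algebra 47 (1987).

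\bibitem[Ja2]{Ja2} J. F. Jardine, \emph{Boolean localization, in practice}, Doc. Math. 1 (1996).

\bibitem[JJ]{JJ} P. Johnstone, A. Joyal, \emph{Continuous categories and exponentiable toposes}, J. Pure Appl. Algebra 25 (1982).

\bibitem[Lu]{Lu} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton Univ. Press, 2009.

\bibitem[McLM]{McLM} S. Mac Lane, I. Moerdijk, \emph{Sheaves in geometry and logic}, Springer, 1992.

\bibitem[MP]{MP} M. Makkai, A. M. Pitts, \emph{Some results on locally finitely presentable categories}, Trans. Amer. Math. Soc. 299 (1987).

\bibitem[MR]{MR} S. Mondal, E. Reinecke, \emph{On Postnikov completeness for replete topoi}, arXiv:2210.14146.

\bibitem[MV]{MV} F. Morel, V. Voevodsky, \emph{$\mathbb A^1$-homotopy theory of schemes}, Publ. Math. IH\'ES 90 (1999).

\bibitem[RS]{RS} S. Ragimov, T. M. Schlank, \emph{The $\infty$-categorical reflection theorem and applications}, arXiv:2207.09244.

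\bibitem[Rod]{Rod} B. Rodr\'iguez Gonz\'alez, \emph{Simplicial descent categories}, J. Pure Appl. Algebra 216 (2012); arXiv:0808.3684.

\bibitem[RR]{RR} B. Rodr\'iguez Gonz\'alez, A. Roig, \emph{Godement resolutions and sheaf homotopy theory}, Collect. Math. 66 (2015); arXiv:1302.2442.

\bibitem[RR2]{RR2} B. Rodr\'iguez Gonz\'alez, A. Roig, \emph{Godement resolution and operad sheaf homotopy theory}, arXiv:1512.07461.

\bibitem[Sp]{Sp} N. Spaltenstein, \emph{Resolutions of unbounded complexes}, Compositio Math. 65 (1988).

\bibitem[Th]{Th} R. W. Thomason, \emph{Algebraic $K$-theory and \'etale cohomology}, Ann. Sci. \'Ecole Norm. Sup. 18 (1985).

\end{thebibliography}

\end{document}
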